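\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathfrak{F}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\Sol}{\mathfrak{S}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\cent}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\oh}{\mathbf{O}}
\DeclareMathOperator{\cart}{Cart}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}
\title{Counting projectors and Carter subgroups above a given subgroup}
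\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a finite soluble group, the number of Hall $\pi$-subgroups containing a given $\pi$-subgroup divides the total number of Hall $\pi$-subgroups. We prove that no other saturated formation has projectors with this property. For every other one, the corresponding counts include all values of chromatic polynomials, up to a power of a constant. For Carter subgroups this answers a question of Aivazidis, Loukaki and Shareshian in the negative. We also show that divisibility for Carter subgroups holds in groups of $p$-length at most one for all $p$, and that this bound is sharp.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite soluble group and $\pi$ a set of primes. The number of Hall subgroups lying above a fixed subgroup of $G$ is tightly constrained. Building on work of Navarro~\cite{Navarro} and Turull~\cite{Turull}, Iranzo, Medina and P\'erez Monasor obtained a result~\cite[Theorem~0.1]{IMP} that includes the following:
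\begin{quote}
If $X$ is a $\pi$-subgroup of $G$, then the number of Hall $\pi$-subgroups of $G$ containing $X$ divides the number of all Hall $\pi$-subgroups of $G$.
\end{quote}

We determine how far this extends within Gasch\"utz's generalisation of Hall's theory. Two notions are needed.
\begin{itemize}
\item A \textbf{formation} is a non-empty class of groups closed under quotients and subdirect products. A formation $\FF$ is \textbf{saturated} if $G/\Phi(G)\in\FF$ implies $G\in\FF$. Examples are the class $\Sol_\pi$ of soluble $\pi$-groups and the classes of nilpotent groups, of supersoluble groups, and of soluble groups with a normal $p$-complement.
\item A subgroup $D\leq G$ is an \textbf{$\FF$-projector} if $DN/N$ is a maximal $\FF$-subgroup of $G/N$ for every $N\unlhd G$. If $\FF$ is saturated, these form a single conjugacy class~\cite{Gaschutz}. The $\Sol_\pi$-projectors are the Hall $\pi$-subgroups. The projectors for the class $\NN$ of nilpotent groups are the \textbf{Carter subgroups}, that is, the self-normalising nilpotent subgroups~\cite{Carter}.
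\end{itemize}

For $X\leq G$, let $n_\FF(G,X)$ be the number of $\FF$-projectors of $G$ containing $X$. When $\FF=\NN$ we write $n_C(G,X)$ for this number and $\cart(G,X)$ for the set it counts.

Aivazidis, Loukaki and Shareshian~\cite{ALS} studied $n_C(G,X)$ for $X$ contained in a Carter subgroup $C$. They found groups in which it does not divide $(G:C)$, proved that it does when $G$ has a Sylow tower, and sought a large class of groups with this divisibility. They also asked~\cite[Question~2]{ALS} whether the weaker statement
\begin{equation}\label{Eq:question}
n_C(G,X)\equiv 1 \pmod{\widehat m_G},\qquad \widehat m_G=\gcd\{p-1: p \text{ a prime divisor of } (G:C)\},
\end{equation}
always holds, having proved such a congruence for nilpotent injectors. In their examples $(G:C)$ is even, so that \eqref{Eq:question} is trivially true.

Our main theorem treats all saturated formations at once. Write $\chi_\Delta(n)$ for the number of proper colourings of a graph $\Delta$ with $n$ colours.

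\begin{maintheorem}\label{Thm:A}
Let $\FF$ be a saturated formation of soluble groups that is not of the form $\Sol_\pi$. Then there exist a soluble group $\Gamma$, an elementary abelian subgroup $Y\leq\Gamma$ of rank at most two, and a divisor $c$ of $|\Gamma|$, with the following property. For every non-empty finite graph $\Delta$ and every $n\geq2$ there are an integer $k\geq 1$ and a subdirect product $G\leq\Gamma^k$, containing the diagonal copy $X$ of $Y$, such that
\[
n_\FF(G,X)=c^k\,\chi_\Delta(n).
\]
\end{maintheorem}

The groups $G$ all have the same prime divisors, exponent and derived length as $\Gamma$. A graph with one vertex gives $n_\FF(G,X)=c^kn$, where $n$ is arbitrary. It follows that the theorem quoted at the outset characterises Hall subgroups among the projectors of saturated formations (Corollary~\ref{Cor:Hall}). Moreover, for every other saturated formation it is NP-hard even to decide whether $n_\FF(G,X)\neq0$ (Corollary~\ref{Cor:NP}).

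For Carter subgroups the construction works with any two primes.

\begin{maintheorem}\label{Thm:B}
Let $p$ and $q$ be distinct primes and $n$ a positive integer. There exist a group $G$, having a normal series whose three factors are a $p$-group, a $q$-group and a $p$-group, and a subgroup $X$ of order $p$, such that
\[
n_C(G,X)=n\,p^aq^b\quad\text{for some integers } a,b\geq0 .
\]
\end{maintheorem}

Here $\gcd(p-1,q-1)$ divides $\widehat m_G$, and $n_C(G,X)\equiv n$ modulo $\gcd(p-1,q-1)$. Hence \eqref{Eq:question} is false: take $p=3$, $q=5$ and $n=2$. Indeed, by Dirichlet's theorem every residue class to every modulus occurs in this way.

The groups of Theorem~\ref{Thm:B} have $p$-length at most two and Fitting length at most three. Neither bound can be lowered, because of our last result.

\begin{maintheorem}\label{Thm:C}
Let $C$ be a Carter subgroup of a soluble group $G$ and let $X\leq C$. Suppose that $G$ has $p$-length at most one for each prime $p$ dividing both $|X|$ and $(G:C)$. Then $n_C(G,X)$ divides $(G:C)$.
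\end{maintheorem}

This applies to every $X\leq C$ when $G$ is metanilpotent, has abelian Sylow subgroups, or has a Sylow tower. It applies to every $G$ when $|X|$ is coprime to $(G:C)$.

We borrow two ideas. The use of a permutation module in coprime characteristic to test an inclusion of subgroups comes from the examples in~\cite[\S3]{ALS}. The product over chief factors in the proof of Theorem~\ref{Thm:C} is modelled on Turull's count of Hall subgroups~\cite{Turull}.

Section~\ref{Sec:2} recalls what we need about projectors and proves Theorem~\ref{Thm:A} and its corollaries. Section~\ref{Sec:3} is devoted to Carter subgroups and contains the proofs of Theorems~\ref{Thm:B} and~\ref{Thm:C}.

Throughout, groups are finite and soluble. For nilpotent $X$, we write $X_p$ and $X_{p'}$ for its Sylow $p$-subgroup and Hall $p'$-subgroup. Modules are finite right modules, written additively. The \emph{base point} of the permutation module on the cosets of a subgroup $B$ is the basis vector $B$. In a semidirect product $W\rtimes A$ we have
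\[
a^w=(w^{a^{-1}}-w)\,a\qquad(a\in A,\ w\in W),
\]
so $a^w\in A$ if and only if $a$ fixes $w$.

\section{Projectors and subdirect products}\label{Sec:2}

Fix a saturated formation $\FF$, and let $\pi$ be the set of primes dividing the orders of its members. We say \emph{projector} for $\FF$-projector. The following facts are standard; see~\cite[Ch.~III, \S3]{DH}.
\begin{enumerate}[label={\upshape(P\arabic*)}]
\item The projectors of $G$ form one conjugacy class, and epimorphisms map projectors onto projectors.
\item A projector of $G$ is a projector of every subgroup containing it.
\item If $K/N$ is a projector of $G/N$, then the projectors of $K$ are projectors of $G$.
\end{enumerate}
Thus the projectors of $G$ that map onto $K/N$ are exactly the projectors of $K$, and they are conjugate under $N$. We say that they lie \emph{over} $K/N$.

We also use the canonical local definition of $\FF$~\cite[Ch.~IV, \S\S3--4]{DH}. It assigns to each $p\in\pi$ a formation $F(p)\subseteq\FF$ with these properties.
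\begin{enumerate}[label={\upshape(L\arabic*)}]
\item Every extension of a $p$-group by a group in $F(p)$ lies in $F(p)$.
\item A $\pi$-group $H$ lies in $\FF$ if and only if $H/\oh_{p',p}(H)\in F(p)$ for all $p\in\pi$. Equivalently, $H/\cent_H(V)\in F(p)$ for all $p\in\pi$ and all $p$-chief factors $V$ of $H$.
\end{enumerate}
In particular $\FF$ contains the nilpotent $\pi$-groups. For $\FF=\NN$ we have $F(p)=\Sol_p$.

Let $H^{F(p)}$ be the smallest normal subgroup of $H$ with quotient in $F(p)$. It is preserved by epimorphisms. By (L1) and (L2), it is a $p'$-group whenever $H\in\FF$. Since $F(p)$ consists of soluble groups, a theorem of Doerk and Hawkes~\cite{DHprod} gives $(H_1\times H_2)^{F(p)}=H_1^{F(p)}\times H_2^{F(p)}$.

The first two lemmas are well known in substance. We include their short proofs.

\begin{lemma}\label{Lem:layer}
Let $p\in\pi$ and let $W$ be a normal $p$-subgroup of $K$ with $K/W\in\FF$. Put $M/W=(K/W)^{F(p)}$. Then $S\mapsto\N_K(S)$ is a bijection from the set of complements to $W$ in $M$ onto the set of projectors of $K$. Its inverse is $E\mapsto E^{F(p)}$.
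\end{lemma}

\begin{proof}
As $M/W$ is a $p'$-group, the complements exist and are conjugate under $W$. Let $S$ be one of them and put $E=\N_K(S)$. By the Frattini argument $K=WE$, so $E/(E\cap W)\in\FF$. Also $E/S$ is an extension of a $p$-group by $K/M$, so $E/S\in F(p)\subseteq\FF$. Since $S\cap W=1$, we get $E\in\FF$.

If $P$ is a projector of $K$, then $K=WP$. Hence $P^{F(p)}$ is a normal $p'$-subgroup of $P$ that maps onto $M/W$, and so it is one of the complements. Its normaliser lies in $\FF$ and contains $P$, and therefore equals $P$. The lemma follows by conjugation.
\end{proof}

Suppose in particular that $W$ is an $\ff_pA$-module, that $D$ is a projector of $A$, and that $R=D^{F(p)}$. Then the projectors of $W\rtimes A$ over $D$ are the groups
\begin{equation}\label{Eq:split}
\N_{WD}(R^w)=\cent_W(R)\,D^w\qquad(w\in W),
\end{equation}
and there are $(W:\cent_W(R))$ of them.

\begin{lemma}\label{Lem:fibre}
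For $1\leq i\leq k$, let $\beta_i\colon A\to B$ and $\gamma_i\colon\Gamma_i\to B$ be epimorphisms, and put
\[
G=\{(a,g_1,\dots,g_k)\in A\times\Gamma_1\times\dots\times\Gamma_k:\ \beta_i(a)=\gamma_i(g_i)\text{ for all } i\}.
\]
The projectors of $G$ correspond bijectively to the tuples $(D,E_1,\dots,E_k)$ of projectors of $A,\Gamma_1,\dots,\Gamma_k$ with $\beta_i(D)=\gamma_i(E_i)$ for all $i$. The projector corresponding to such a tuple is $G\cap(D\times E_1\times\dots\times E_k)$.
\end{lemma}

\begin{proof}
For any such tuple, $G\cap(D\times\prod E_i)$ is a subdirect product of $\FF$-groups, so it lies in $\FF$. The coordinate projections of $G$ are onto. Hence a projector $P$ of $G$ projects onto such a tuple, and $P=G\cap(D\times\prod E_i)$ by maximality.

Conversely, given a tuple, choose a projector $P$ of $G$ that projects onto $D$. Its image in $\Gamma_i$ lies over $\beta_i(D)$, and so is conjugate to $E_i$ under $\ker\gamma_i$. As $\prod\ker\gamma_i\leq G$, some conjugate of $P$ projects onto the given tuple.
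\end{proof}

Taking $B=1$ shows that the projectors of a direct product are the products of projectors of the factors.

To prove Theorem~\ref{Thm:A} we shall build one group whose projectors express the condition ``$u=0$ or $u'=0$'', and then combine copies of it using Lemma~\ref{Lem:fibre}. A \textbf{gate} for $\FF$ consists of the following data.
\begin{enumerate}[label={\upshape(G\arabic*)}]
\item A group $H\in\FF$, a prime $\ell\in\pi$, an $\ff_\ell H$-module $U$ with $\cent_U(H^{F(\ell)})=0$, and a subgroup $L\leq H$ with $\cent_U(L)\neq0$. We put $A=U\rtimes H$. By \eqref{Eq:split}, the projectors of $A$ are the groups $H^u$ with $u\in U$, and these are distinct.
\item An epimorphism $\gamma\colon\Gamma\to A\times A$ and a subgroup $Y\leq\Gamma$ with $\gamma(Y)\leq L\times L$.
\item A positive integer $c$ such that, for all $u,u'\in U$, the number of projectors of $\Gamma$ that contain $Y$ and lie over $H^u\times H^{u'}$ is
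\[
\begin{cases}
c&\text{if } u,u'\in\cent_U(L)\text{ and } 0\in\{u,u'\},\\
0&\text{otherwise.}
\end{cases}
\]
\end{enumerate}

\begin{proposition}\label{Prop:colour}
If $\Gamma$, $Y$ and $c$ come from a gate for $\FF$, then they have the property stated in Theorem~\ref{Thm:A}.
\end{proposition}

\begin{proof}
Let $I$ be the vertex set of $\Delta$ and put $J=I\times\{1,\dots,n\}$. We view the elements of $U^J$ as arrays with rows indexed by $I$. Let $T\leq U^J$ be the submodule of arrays whose row sums are all zero, and put $\widetilde A=T\rtimes H$. Since $H^{F(\ell)}$ has no non-zero fixed point on $T$, the projectors of $\widetilde A$ are the distinct groups $H^t$ with $t\in T$.

Fix $0\neq e\in\cent_U(L)$. Let $\varepsilon\in U^J$ have $e$ in each entry of the first column and $0$ elsewhere. For $j\in J$ define
\[
\alpha_j\colon\widetilde A\to A,\qquad th\mapsto (t_jh)^{\varepsilon_j}\qquad(t\in T,\ h\in H).
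\]
This is an epimorphism because $n\geq2$. It fixes $L$ pointwise, and it maps $H^t$ onto $H^{s_j}$, where $s=t+\varepsilon$. As $t$ runs over $T$, the array $s$ runs over all arrays whose row sums are all $e$.

Let $\mathcal K$ be the set of ordered pairs $((v,i),(v',i'))\in J\times J$ such that
\[
v=v'\text{ and } i\neq i',\qquad\text{or}\qquad v \text{ is adjacent to } v'\text{ and } i=i'.
\]
Put $k=|\mathcal K|$. For $\kappa=(j,j')\in\mathcal K$ let $\beta_\kappa=\alpha_j\times\alpha_{j'}$, and define
\[
G=\bigl\{(a,(g_\kappa))\in(\widetilde A\times\widetilde A)\times\Gamma^{\mathcal K}:\ \beta_\kappa(a)=\gamma(g_\kappa)\text{ for all }\kappa\bigr\}.
\]
Every $j\in J$ occurs as a first entry and as a second entry of some pair in $\mathcal K$, and $\bigcap_j\ker\alpha_j=1$. So projection identifies $G$ with a subdirect product in $\Gamma^k$. For $y\in Y$ we have $\gamma(y)\in L\times L$, and hence $(\gamma(y),(y,\dots,y))\in G$. These elements form the diagonal copy $X$ of $Y$.

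By Lemma~\ref{Lem:fibre}, a projector of $G$ is given by a projector $H^t\times H^{t'}$ of $\widetilde A\times\widetilde A$ and, for each $\kappa=(j,j')$, a projector $E_\kappa$ of $\Gamma$ over $H^{s_j}\times H^{s'_{j'}}$. Here $s=t+\varepsilon$ and $s'=t'+\varepsilon$. It contains $X$ if and only if $Y\leq E_\kappa$ for all $\kappa$ and $\gamma(Y)\leq H^t\times H^{t'}$. The second condition follows from the first, which by (G3) forces $L$ to fix $t$ and $t'$. Therefore $n_\FF(G,X)$ is $c^k$ times the number of pairs $(s,s')$ of arrays, with entries in $\cent_U(L)$ and all row sums $e$, such that
\begin{equation}\label{Eq:clauses}
s_j=0\quad\text{or}\quad s'_{j'}=0\qquad\text{for every }(j,j')\in\mathcal K.
\end{equation}

Each row of $s$ and of $s'$ has a non-zero entry, as $e\neq0$. So the conditions \eqref{Eq:clauses} with $v=v'$ say that row $v$ of $s$ and row $v$ of $s'$ have a single non-zero entry, in the same column $i(v)$. That entry must be $e$. The remaining conditions say that $i(v)\neq i(v')$ for adjacent $v$ and $v'$. Thus the pairs $(s,s')$ correspond bijectively to the proper colourings of $\Delta$.
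\end{proof}

It remains to construct gates. We need two constructions, the first of which is for Carter subgroups.

\begin{proposition}\label{Prop:gate1}
Let $p$ and $q$ be distinct primes. Then $\NN$ has a gate in which $|Y|=p$, the integer $c$ divides $|\Gamma|$, and $\Gamma$ has a normal series whose three factors are a $p$-group, a $q$-group and a $p$-group.
\end{proposition}

\begin{proof}
Let $H=\langle z\rangle$ have order $p$, let $U$ be a non-trivial irreducible $\ff_qH$-module, and let $L=1$. Then (G1) holds with $\ell=q$.

Let $V=\ff_q[A\times A]$ be the regular module and put $\Gamma_1=V\rtimes(A\times A)$. Define $f\colon A\to\ff_q$ by $f(1)=1$, $f(z)=-1$, and $f(a)=0$ for all other $a$. Let $B\leq V$ be the kernel of the linear map $\varphi\colon V\to\ff_q$ that sends the basis vector $(a,a')$ to $f(a)f(a')$. Let $W$ be the permutation module of $\Gamma_1$ over $\ff_p$ on the cosets of $B$, with base point $w$. Put
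\[
\Gamma=W\rtimes\Gamma_1,\qquad Y=\langle w\rangle,
\]
and let $\gamma\colon\Gamma\to A\times A$ be the natural map. Then (G2) holds, and the factors $W$, $V(U\times U)$ and $H\times H$ give the required series.

Fix $D=H^u\times H^{u'}$ and put $R=\cent_V(D)$. By \eqref{Eq:split} for the prime $q$, there are $(V:R)$ Carter subgroups of $\Gamma_1$ over $D$. Each has Hall $p'$-subgroup $R$. By \eqref{Eq:split} for the prime $p$, over each of these lie $(W:\cent_W(R))$ Carter subgroups of $\Gamma$, all of which meet $W$ in $\cent_W(R)$. They contain $w$ if and only if $R\leq B$. The number
\[
c=(V:R)\,(W:\cent_W(R))
\]
divides $|\Gamma|$. It does not depend on $(u,u')$, because the groups $D$ are all conjugate.

It remains to show that $R\leq B$ if and only if $0\in\{u,u'\}$. The space $R$ is spanned by the sums of the cosets $aH^u\times a'H^{u'}$. On such a sum, $\varphi$ takes the value
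\[
\Bigl(\sum_{x\in aH^u}f(x)\Bigr)\Bigl(\sum_{x\in a'H^{u'}}f(x)\Bigr).
\]
The sum of $f$ over any coset $aH$ is zero, so $R\leq B$ if $u=0$ or $u'=0$. If $u$ and $u'$ are both non-zero, then $z$ lies in neither $H^u$ nor $H^{u'}$, and the value for $a=a'=1$ is $1$. This proves (G3).
\end{proof}

The second construction applies when a $p$-element acts non-trivially on $H^{F(p)}$, which never happens for $\NN$.

\begin{proposition}\label{Prop:gate2}
Let $p\in\pi$ and $H\in\FF$. Suppose that some $y\in H$ of order $p$ does not centralise $R=H^{F(p)}$. Then $\FF$ has a gate, with this $H$ and with $\ell=p$, in which $\ker\gamma$ is a $p$-group, $c$ divides $|\ker\gamma|$, and $Y$ is elementary abelian of order $p^2$.
\end{proposition}

\begin{proof}
All modules in this proof are over $\ff_p$. Put $R_0=\cent_R(y)$ and $L=R_0\times\langle y\rangle$. As $R$ is a $p'$-group, $R\nleq L$. Let $U_0$ be the permutation module of $H$ on the cosets of $L$, and put $U=[U_0,R]$. Then $U_0=\cent_{U_0}(R)\oplus U$ as $H$-modules. The component of the base point in $U$ is non-zero and is fixed by $L$. So (G1) holds.

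Let $V$ be the permutation module of $A\times A$ on the cosets of $H\times H$, with base point $v_0$, and put $\Gamma_1=V\rtimes(A\times A)$. Set
\[
y_1=(y,1),\qquad y_2=(1,y),\qquad Z=\langle y_1,y_2\rangle,\qquad B_1=A\times A,\qquad B_2=B_1^{v_0}.
\]
Since $Z$ fixes $v_0$, it lies in $B_1\cap B_2$. Let $W_i$ be the permutation module of $\Gamma_1$ on the cosets of $B_i$, with base point $w_i$. Put
\[
W=W_1\oplus W_2,\qquad \Gamma=W\rtimes\Gamma_1,\qquad Y=\langle w_1y_1,\,w_2y_2\rangle,
\]
and let $\gamma\colon\Gamma\to A\times A$ be the natural map. The elements $w_1,w_2,y_1,y_2$ commute, so $Y$ is elementary abelian of order $p^2$. Also $\gamma(Y)=Z\leq L\times L$, which gives (G2).

To verify (G3), fix $D=H^u\times H^{u'}$. We may assume that $y$ fixes $u$ and $u'$, since otherwise $Z\nleq D$ and the count is zero, as required. Put $S_0=D^{F(p)}=R^u\times R^{u'}$.

If a projector of $\Gamma$ over $D$ contains $Y$, then its image $E$ in $\Gamma_1$ contains $Z$. By Lemma~\ref{Lem:layer}, the projectors $E$ of $\Gamma_1$ over $D$ that contain $Z$ correspond to the $V$-conjugates $S=E^{F(p)}$ of $S_0$ that are normalised by $Z$. Since $V=\cent_V(S_0)\oplus[V,S_0]$ as $Z$-modules, these conjugates are the groups
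\[
S=S_0^v\qquad\text{with } v\in\cent_V(Z),
\]
and $S$ determines $v$ modulo $\cent_V(S_0)$. Call such an $E$ \emph{admissible} if $\cent_S(y_i)\leq B_i$ for $i=1,2$.

\emph{Claim 1. The number of projectors of $\Gamma$ over $E$ that contain $Y$ is $|\cent_{W/\cent_W(S)}(Z)|$ if $E$ is admissible, and is zero otherwise.}

By Lemma~\ref{Lem:layer}, we must count the conjugates $S^x$ with $x\in W$ that are normalised by $Y$. If $S^x$ is one of them, then $S^{x+x'}$ is one precisely when $Z$ fixes $x'$ modulo $\cent_W(S)$. So it suffices to prove that there is at least one if and only if $E$ is admissible.

Suppose that $Y$ normalises $S^x$. Let $r\in\cent_S(y_1)$ and write $r^x=wr$ with $w\in W$. The commutator of $wr$ and $w_1y_1$ lies in $S^x\cap W=1$, which gives
\[
w_1^{r^{-1}}-w_1=w^{y_1^{-1}}-w .
\]
The basis vector $w_1$ has coefficient zero on the right, because $y_1$ fixes it. Hence $r$ fixes $w_1$, that is, $r\in B_1$. The same argument applies to $y_2$, so $E$ is admissible.

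Conversely, let $E$ be admissible. We have $S=S_1\times S_2$, where $S_1=(R^u\times 1)^v$ is centralised by $y_2$ and $S_2=(1\times R^{u'})^v$ is centralised by $y_1$. Let $\mathcal O$ be the $S$-orbit of $w_1$, and let $o_1\in\cent_W(S)$ be the sum of its elements. As $S_2\leq\cent_S(y_1)\leq B_1$, the set $\mathcal O$ is an $S_1$-orbit, so $y_2$ fixes it pointwise.

By Glauberman's lemma on coprime action~\cite[Ch.~3]{Isaacs}, the fixed points of $y_1$ in $\mathcal O$ form a single $\cent_S(y_1)$-orbit. That orbit is $\{w_1\}$. So $o_1-w_1$ is a sum of $\langle y_1\rangle$-orbit sums of length $p$. On $W$ we have $1+y_1+\dots+y_1^{p-1}=(y_1^{-1}-1)^{p-1}$. Hence there is $x_1$ in the span of $\mathcal O$ with
\[
x_1^{y_1^{-1}}-x_1=o_1-w_1 .
\]
Then $(w_1y_1)^{x_1}=o_1y_1$, and $x_1$ is fixed by $y_2$. Define $o_2$ and $x_2$ symmetrically. Then $Y^{x_1+x_2}=\langle o_1y_1,o_2y_2\rangle$ normalises $S$, and Claim 1 follows.

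\emph{Claim 2. If $u,u'\in\cent_U(L)$ and $0\in\{u,u'\}$, then there is exactly one admissible $E$, and for it $S=(R\times R)^g$ with $g\in\cent_{\Gamma_1}(Z)$. Otherwise there is none.}

Put
\[
T_1=\cent_{S_0}(y_1)=R_0^u\times R^{u'},\qquad T_2=\cent_{S_0}(y_2)=R^u\times R_0^{u'} .
\]
Since $Z$ fixes $v$, we have $\cent_S(y_i)=T_i^v$. So $E$ is admissible if and only if
\begin{equation}\label{Eq:adm}
T_1\text{ fixes } v\qquad\text{and}\qquad T_2\text{ fixes } v_0-v .
\end{equation}
As $S_0=T_1T_2$, any two solutions $v$ of \eqref{Eq:adm} differ by an element of $\cent_V(S_0)$. Thus at most one $E$ is admissible.

Suppose that \eqref{Eq:adm} holds. Then $T_1\cap T_2=R_0^u\times R_0^{u'}$ fixes $v_0$, and so lies in $H\times H$. Hence $R_0$ fixes $u$ and $u'$, and $u,u'\in\cent_U(L)$. Assume that $u$ and $u'$ are both non-zero. Since $\cent_U(R)=0$, there are $r\in R^u\setminus H$ and $r'\in R^{u'}\setminus H$. Now $(r,1)\in T_2$ and $(1,r')\in T_1$ commute, so the operator
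\[
\bigl((r,1)-1\bigr)\bigl((1,r')-1\bigr)
\]
kills both $v$ and $v_0-v$. But it sends $v_0$ to a signed sum of four distinct basis vectors, a contradiction.

Finally, let $u,u'\in\cent_U(L)$. If $u=0$, then $T_2=R\times R_0$ fixes $v_0$, and $v=0$ satisfies \eqref{Eq:adm}. If $u'=0$, then $T_1=R_0\times R$ fixes $v_0$, and $v=v_0$ satisfies \eqref{Eq:adm}. In both cases $v\in\cent_V(Z)$, and $S=(R\times R)^g$ for the element $g=(u,u')v$, which centralises $Z$. This proves Claim 2.

The two claims give (G3) with $c=|\cent_{W/\cent_W(R\times R)}(Z)|$.
\end{proof}

These two constructions cover every case.

\begin{lemma}\label{Lem:cases}
If $\FF\neq\Sol_\pi$, then at least one of the following holds.
\begin{enumerate}[label={\upshape(\roman*)}]
\item There are distinct $p,q\in\pi$ such that the $\{p,q\}$-groups in $\FF$ are exactly the nilpotent ones.
\item There are $p\in\pi$, $H\in\FF$ and $y\in H$ of order $p$ such that $y$ does not centralise $H^{F(p)}$.
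\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (ii) fails. If $F(p)=\FF$ for all $p\in\pi$, then (L1) and induction on the order give $\FF=\Sol_\pi$. So there is $p\in\pi$ with $F(p)\neq\FF$.

Choose $K\in\FF\setminus F(p)$ such that all proper quotients of $K$ lie in $F(p)$. Then $R=K^{F(p)}$ is the unique minimal normal subgroup of $K$, and it is a $q$-group for some $q\in\pi\setminus\{p\}$. Hence $\oh_{q'}(K)=1$, and $K\in F(q)$ by (L1) and (L2).

We claim that the cyclic group $\langle y\rangle$ of order $p$ is not in $F(q)$. Suppose that it is, and let $V$ be the regular $\ff_q$-module of $K\times\langle y\rangle$. By (L1),
\[
H=V\rtimes(K\times\langle y\rangle)\in F(q)\subseteq\FF .
\]
The normal subgroup $H^{F(p)}$ maps onto $(K\times\langle y\rangle)^{F(p)}=R$, so it contains $[V,R]$. For $1\neq r\in R$, the vector $r-1\in[V,R]$ is not fixed by $y$. Thus (ii) holds, a contradiction.

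We may now repeat the argument with $(q,\langle y\rangle)$ in place of $(p,K)$. It shows that the cyclic group of order $q$ is not in $F(p)$. So $F(p)$ contains no non-trivial $q$-group, and $F(q)$ contains no non-trivial $p$-group.

Suppose that $\FF$ contains a non-nilpotent $\{p,q\}$-group, and let $M$ be one of least order. Its proper quotients are nilpotent, so it has a non-central minimal normal subgroup $N$. By symmetry we may take $N$ to be a $p$-group. Then $M/\cent_M(N)$ is nilpotent and has no non-trivial normal $p$-subgroup. It is therefore a non-trivial $q$-group, and it lies in $F(p)$ by (L2). This contradiction proves (i).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{Thm:A}}]
Apply Lemma~\ref{Lem:cases}. In case (ii), the theorem follows from Propositions~\ref{Prop:gate2} and~\ref{Prop:colour}. In case (i), Propositions~\ref{Prop:gate1} and~\ref{Prop:colour} give the conclusion for $\NN$, with $\Gamma$ a $\{p,q\}$-group. All the groups $G$ are then $\{p,q\}$-groups, so their $\FF$-projectors are their Carter subgroups.
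\end{proof}

We record some consequences.

\begin{corollary}\label{Cor:Hall}
For a saturated formation $\FF$ of soluble groups, the following are equivalent.
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\FF=\Sol_\pi$ for some set of primes $\pi$.
\item For all $X\leq G$, either $n_\FF(G,X)=0$ or $n_\FF(G,X)$ divides $n_\FF(G,1)$.
\item For all $X\leq G$, either $n_\FF(G,X)=0$ or every prime divisor of $n_\FF(G,X)$ divides $|G|$.
\end{enumerate}
\end{corollary}

\begin{proof}
That (a) implies (b) is the theorem from~\cite{IMP} quoted in the Introduction. Since $n_\FF(G,1)$ divides $|G|$, (b) implies (c). If (a) fails, apply Theorem~\ref{Thm:A} to a graph with one vertex and a prime $n$ not dividing $|\Gamma|$. Then (c) fails.
\end{proof}

Whether $X$ lies in a Hall $\pi$-subgroup depends only on $|X|$. For all other saturated formations the corresponding problem is hard.

\begin{corollary}\label{Cor:NP}
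Fix a saturated formation $\FF$ of soluble groups that is not of the form $\Sol_\pi$. Given generators for soluble permutation groups $X\leq G$, it is NP-hard to decide whether $X$ lies in an $\FF$-projector of $G$, and it is $\#$P-hard to compute $n_\FF(G,X)$.
\end{corollary}

\begin{proof}
Deciding whether $\chi_\Delta(3)\neq0$ is NP-complete~\cite{GJS}, and computing $\chi_\Delta(3)$ is $\#$P-complete~\cite{Linial}. So it suffices to carry out the construction of Proposition~\ref{Prop:colour} for $n=3$ in polynomial time. The gate is fixed, $k$ is linear in the size of $\Delta$, and $\Gamma^k$ acts faithfully on $k|\Gamma|$ points. The group $\widetilde A$ is generated by $H$ and the arrays in $T$ with exactly two non-zero entries. This gives generators of $\widetilde A\times\widetilde A$, each of which can be lifted to $G$ one coordinate at a time. The lifts and the $k$ copies of $\ker\gamma$ generate $G$.
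\end{proof}

The second gate is of interest even for Sylow subgroups, once we count those \emph{normalised} by $X$ instead of those containing it.

\begin{example}\label{Ex:Sylow}
For distinct primes $p$ and $q$ and any $n\geq2$, there is a $\{p,q\}$-group $G$ with an elementary abelian subgroup $X$ of order $p^2$ that normalises exactly $np^a$ Sylow $q$-subgroups of $G$, for some $a\geq0$.
\end{example}

\begin{proof}
Let $\FF$ be the class of groups with a normal $p$-complement, so that $F(p)=\Sol_p$. Let $H$ be a Frobenius group whose kernel is a $q$-group and whose complement $\langle y\rangle$ has order $p$. Apply Propositions~\ref{Prop:gate2} and~\ref{Prop:colour} to a graph with one vertex. The resulting group $G$ is an extension of a $p$-group by $H\times H$. By Lemma~\ref{Lem:layer}, its projectors are the normalisers of its Sylow $q$-subgroups.
\end{proof}

\section{Carter subgroups}\label{Sec:3}

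The negative result is now immediate.

\begin{proof}[\textbf{Proof of Theorem~\ref{Thm:B}}]
Replacing $n$ by $p$ if $n=1$, we may assume that $n\geq2$. Apply Proposition~\ref{Prop:colour} to the gate of Proposition~\ref{Prop:gate1} and a graph with one vertex. We obtain $n_C(G,X)=c^kn$, where $|X|=p$ and $c$ is a $\{p,q\}$-number. The group $G\leq\Gamma^k$ inherits the required normal series from $\Gamma$.
\end{proof}

For the positive results we need to know how Carter subgroups lift through one abelian layer. The count in the next lemma is a variant of one in~\cite[\S3]{ALS}.

\begin{lemma}\label{Lem:Carter}
Let $C$ be a Carter subgroup of $G$, let $X\leq C$, and let $V$ be an abelian normal $p$-subgroup of $G$. Let $K/V$ be a Carter subgroup of $G/V$ with $X\leq K$. Then $Q\mapsto\N_K(Q)$ is a bijection from the Hall $p'$-subgroups of $K$ onto the Carter subgroups of $G$ over $K/V$. The number of these $Q$ that contain $X_{p'}$ is
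\[
d(V)=\bigl(\cent_V(X_{p'}):\cent_V(C_{p'})\bigr).
\]
\end{lemma}

\begin{proof}
The first assertion is Lemma~\ref{Lem:layer} for $\FF=\NN$. Choose $Q$ containing $X_{p'}$. The Hall $p'$-subgroups of $K$ are the groups $Q^v$ with $v\in V$. We have $X_{p'}\leq Q^v$ if and only if $v\in\cent_V(X_{p'})$, and $Q^v=Q$ if and only if $v\in\cent_V(Q)$. Finally, $Q$ is the Hall $p'$-subgroup of a Carter subgroup. It is therefore conjugate to $C_{p'}$, and $|\cent_V(Q)|=|\cent_V(C_{p'})|$.
\end{proof}

Taking $X=1$ and running through a chief series of $G$, we obtain
\begin{equation}\label{Eq:index}
(G:C)=n_C(G,1)=\prod_V\bigl(V:\cent_V(C_{p'})\bigr).
\end{equation}
Here $V$ ranges over the factors of the series, and $p$ is the prime dividing $|V|$.

The lemma also shows that the extra factor in Theorem~\ref{Thm:B} cannot be dispensed with.

\begin{proposition}\label{Prop:factor}
Let $C$ be a Carter subgroup of $G$ and let $X\leq C$. If $n_C(G,X)>1$, then $n_C(G,X)$ and $(G:C)$ have a common prime divisor.
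\end{proposition}

\begin{proof}
Let $V$ be a minimal normal subgroup of $G$, say a $p$-group, and let $K$ be as in Lemma~\ref{Lem:Carter}. The group $X_p$ permutes the $d(V)$ Hall $p'$-subgroups of $K$ that contain $X_{p'}$. Its fixed points correspond to the members of $\cart(G,X)$ over $K/V$. If $d(V)>1$, then the number of fixed points is divisible by $p$ for every $K$. So $p$ divides $n_C(G,X)$, and it divides $(G:C)$ by \eqref{Eq:index}. If $d(V)=1$, then $n_C(G,X)=n_C(G/V,XV/V)$, and we use induction on $|G|$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{Thm:C}}]
Replacing $G$ by the subgroup generated by the members of $\cart(G,X)$ leaves $\cart(G,X)$ unchanged, replaces $(G:C)$ by a divisor, and preserves the hypothesis. So we may assume that these members generate $G$.

Let $\sigma$ be the set of primes dividing both $|X|$ and $(G:C)$. If $p\in\sigma$ and $D\in\cart(G,X)$, then $D_{p'}\leq\cent_G(X_p)$. Also $D_p\leq\oh_{p',p}(G)$, because $G$ has $p$-length at most one. Hence
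\begin{equation}\label{Eq:supplement}
G=\oh_{p',p}(G)\,\cent_G(X_p)\qquad\text{for all } p\in\sigma.
\end{equation}
Put $E_p=\oh_{p'}(G)\cent_G(X_p)$ for $p\in\sigma$, and $E_p=G$ for all other primes. For every prime $p$:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $(G:E_p)$ is a power of $p$, and $X_{p'}\leq E_p$;
\item $E_p$ covers or avoids each $p$-chief factor of $G$;
\item if $p$ divides $(G:C)$, then $[X_p,E_p]\leq\oh_{p'}(G)$.
\end{enumerate}
Here (a) and (b) follow from \eqref{Eq:supplement} and the fact that $\oh_{p',p}(G)$ centralises every $p$-chief factor. Statement (c) is clear if $p\in\sigma$, and otherwise its hypothesis forces $X_p=1$. All three properties pass to quotients of $G$.

For a quotient $\overline G$ of $G$, let $\Omega(\overline G)$ be the set of $D\in\cart(\overline G,\overline X)$ such that $D_{p'}\leq\overline{E_p}$ for every prime $p$. Then $\Omega(G)=\cart(G,X)$. We claim that for every $p$-chief factor $V=N/M$ of $G$,
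\begin{equation}\label{Eq:step}
|\Omega(G/M)|=
\begin{cases}
d(V)\,|\Omega(G/N)|&\text{if } E_p\text{ covers } V,\\
|\Omega(G/N)|&\text{if } E_p\text{ avoids } V.
\end{cases}
\end{equation}

In proving this we use only (a)--(c), so we may take $M=1$. Every member of $\Omega(G)$ maps onto a member of $\Omega(G/V)$. Fix $K/V\in\Omega(G/V)$, and consider a Carter subgroup $D=\N_K(Q)$ over it, so that $Q=D_{p'}$. For each prime $r\neq p$ we have $V\leq E_r$ by (a), and hence $D_{r'}\leq E_r$. Thus $D\in\Omega(G)$ if and only if
\[
X_{p'}\leq Q\leq E_p\qquad\text{and}\qquad X_p\leq D .
\]
The second condition follows from the first. Indeed, if $p$ does not divide $(G:C)$, then $V\leq D$, so $D=K$ contains $X_p$. If $p$ does divide $(G:C)$, then (c) and the nilpotence of $K/V$ give $[X_p,Q]\leq\oh_{p'}(G)\cap V=1$.

So we must count the Hall $p'$-subgroups $Q$ of $K$ with $X_{p'}\leq Q\leq E_p$. The group $QV$ does not depend on $Q$, and $X_{p'}\leq QV\leq E_pV$. If $V\leq E_p$, then Lemma~\ref{Lem:Carter} gives $d(V)$ choices. If $V\cap E_p=1$, then $QV\cap E_p$ is a complement to $V$ in $QV$, it contains $X_{p'}$ by (a), and it is the only choice. This proves \eqref{Eq:step}.

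Applying \eqref{Eq:step} along a chief series, we find that
\[
n_C(G,X)=\prod_{V\text{ covered by }E_p}\bigl(\cent_V(X_{p'}):\cent_V(C_{p'})\bigr).
\]
By \eqref{Eq:index}, this divides $(G:C)$.
\end{proof}

Projectors exist more generally for Schunck classes, and there the dichotomy must take another form. For example, the groups with no quotient of order $p$ form a Schunck class whose projectors are normal, so divisibility holds trivially. Our proofs use closure under subdirect products and do not apply in that generality.

\begin{question}
For which Schunck classes does the number of projectors containing a given subgroup, when non-zero, always divide the number of all projectors? Does the conclusion of Theorem~\ref{Thm:A} hold for all the others?
\end{question}

\end{document}
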